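\documentclass{amsart}

\usepackage{microtype}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{A new kissing record in twenty-one dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the kissing number in twenty-one dimensions is at least $31560$, improving on the bound of $29768$ due to Cohn and Li. Their construction fills half of a family of $4096$ holes in a modification of Leech's $27720$-point configuration, and no more can be filled if the new spheres sit at the centers of the holes. We move each new sphere off center, in a direction given by a line of the projective plane of order four, and thereby fill fifteen sixteenths of the holes. The configuration is given by explicit integer vectors, and the proof requires no computer calculation.
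\end{abstract}

\maketitle

\section{Introduction}

The kissing number of $\R^n$ is the largest number of unit balls with disjoint interiors that can touch a given unit ball. Its value is known for $n \le 4$ and for $n=8$ and $24$ \cite{sw,musin,lev,os}. In every other dimension there is a gap between the upper bounds and the constructions, and one would like to know whether the familiar constructions are really the best ones.

One way to test them is to look for freedom within them. Sz\"oll\H{o}si \cite{szollosi} found an unexpected $40$-point configuration in five dimensions, and Cohn and Rajagopal \cite{cr} obtained further examples in five and nine dimensions by keeping most of a known configuration and changing one layer. These modifications tie the records without breaking them. In some higher dimensions, however, such freedom leaves room for more spheres. Cohn and Li \cite{cl} changed a sign convention in Leech's configurations \cite{leech} in dimensions $17$ through $21$, and found that the altered configurations have holes large enough to be filled. In twenty-one dimensions they raised Leech's 1967 record of $27720$ to $29768$. Ho \cite{ho} then made a better selection among the holes in nineteen dimensions. In a similar spirit, Takhanov, Assylbekov, and Yun \cite{tay} found room for an $841$st sphere in twelve dimensions.

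In this paper, we construct a kissing configuration of $31560$ points in $\R^{21}$. This is $1792$ more than the bound of Cohn and Li, which is the best published bound known to us.\footnote{Records in this range have been changing quickly, partly outside the literature. We recall the figure $30779$ being reported in twenty-one dimensions, but we have no reference for it or for its method, so the general idea of moving the added points may have been tried before. Our bound exceeds that figure by $781$.} It nearly doubles their gain over Leech's configuration, from $2048$ points to $3840$. We do not claim that it is optimal, and we do not address the conjectures of \cite{cr} in five and six dimensions.

The obstacle we must overcome is already visible in five dimensions. As explained in \cite[Section~3]{cr}, the $32$ deep holes of the $D_5$ root system fall into an even class and an odd class, and a layer of spheres resting on $D_5$ occupies just one of the two classes. The $4096$ holes of Cohn and Li behave in the same way. Each is slightly too close to $21$ holes of the opposite parity, and so at most half of the centers can be used.

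The holes are a little larger than a sphere needs, and we exploit that room. The $21$ neighbors of a hole correspond to the lines of the projective plane of order four. We tilt each new point towards one neighboring hole, which must then stay empty. In return, the point clears its other twenty neighbors, as long as they tilt along lines different from its own. Many points can lean towards the same empty hole, and so few holes are wasted. The underlying $27720$ points and their holes are taken from \cite{cl}. What is new here is the tilting and the rule for choosing the lines.

It will be convenient not to normalize vectors. We call nonzero vectors $x$ and $y$ \emph{compatible} if $\langle x,y\rangle \le |x|\,|y|/2$, and a \emph{kissing configuration} is a set of pairwise compatible vectors. Rescaling them to length $2$ gives the centers of the balls.

We begin by reviewing the configuration of Cohn and Li (Section~\ref{sec:holes}). We then determine when tilted points are compatible (Section~\ref{sec:tilt}), choose the tilts and prove the new bound (Section~\ref{sec:record}), and finish by examining how much further the method can go (Section~\ref{sec:limits}).

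\section{Holes indexed by the Golay code}
\label{sec:holes}

We identify binary words with their supports, so that addition is symmetric difference. Let $\cG$ be the extended binary Golay code. We use the following standard facts, which can be found in Chapters~10 and~11 of \cite{splag}. The code $\cG$ is self-dual, with length $24$, dimension $12$, and minimal weight $8$. It has $759$ words of weight $8$, called octads, and the numbers of octads containing one, two, and three given coordinates are $253$, $77$, and $21$. If a set $I$ of three coordinates is deleted from the $21$ octads that contain it, then the resulting five-element sets are the lines of a projective plane on the remaining coordinates, and this plane is isomorphic to the projective plane over $\F_4$.

Fix such a set $I$, let $\Omega$ be the set of the other $21$ coordinates, and identify $\R^{21}$ with $\R^\Omega$. Let
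\[
\cC = \{D \cap \Omega : D \in \cG\}
\]
be the punctured code, which has $4096$ words and contains the lines. Let $\cO$ be the set of octads contained in $\Omega$. By inclusion-exclusion,
\[
|\cO| = 759 - 3\cdot 253 + 3 \cdot 77 - 21 = 210.
\]

\begin{lemma}\label{lem:code}
The code $\cC$ has the following properties.
\begin{enumerate}
\item Every word of $\cC$ meets every octad in $\cO$ in an even number of points.
\item Every nonzero word of $\cC$ has weight at least $5$, and the words of weight $5$ are the lines.
\item If $L$ is a line and $d$ is a nonzero word of $\cC$ other than $L$, then $|d \setminus L| \ge 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because $\cG$ is self-dual, and the second because $\cG$ has minimal weight $8$. For the third, write $d = D \cap \Omega$ with $D \in \cG$, and let $K$ be the octad $L \cup I$. Both $D$ and $D+K$ are nonzero words of $\cG$, and so
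\[
16 \le |D| + |D+K| = 2|D \setminus K| + 8 = 2|d \setminus L| + 8. \qedhere
\]
\end{proof}

Let $B$ consist of the following vectors, all of squared norm $8$:
\begin{enumerate}
\item the $4\binom{21}{2} = 840$ permutations of $(\pm 2, \pm 2, 0, \dots, 0)$, and
\item the $2^7 \cdot 210 = 26880$ vectors that have entries $\pm 1$ on an octad in $\cO$, with an odd number of minus signs, and vanish elsewhere.
\end{enumerate}
Distinct vectors in $B$ have inner product at most $4$. This is immediate if either is of the first kind. For two vectors of the second kind, it holds because distinct octads share at most four points, while two sign patterns on the same octad differ in at least two places. Thus $B$ is a kissing configuration of size $27720$. Leech's configuration uses an even number of minus signs, and the switch to an odd number is the idea of Cohn and Li.

For $c \in \cC$, let $s(c)$ be the vector with entries $-1$ on $c$ and $1$ elsewhere. By Lemma~\ref{lem:code}(1), it has an even number of minus signs on each octad in $\cO$. Therefore
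\begin{equation}\label{eq:disagree}
\parbox{0.8\textwidth}{each vector of the second kind in $B$ disagrees in sign with $s(c)$ at one or more points of its octad.}
\end{equation}
It follows that $\langle s(c),v\rangle \le 6 < \sqrt{21\cdot 8}/2$ for all $v \in B$, so each of the $4096$ vectors $s(c)$ can be added to $B$ on its own. We think of $s(c)$ as the center of a hole labeled by $c$.

These vectors cannot all be added at once. We have
\[
\langle s(c),s(c')\rangle = 21 - 2|c+c'|,
\]
and for $c \ne c'$ this exceeds $21/2$ exactly when $c+c'$ is a line. The words of even weight avoid all such conflicts, and they give the bound $27720+2048 = 29768$ of \cite{cl}. No selection does better, because for any fixed line $L$ the code is partitioned into conflicting pairs $\{c,c+L\}$.

\section{Tilting along a line}
\label{sec:tilt}

For a word $c \in \cC$ and a line $L$, define $y(c,L) \in \R^\Omega$ by
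\[
y(c,L)_i = \begin{cases} 2\,s(c)_i & \text{if $i \in L$, and}\\ 3\,s(c)_i & \text{if $i \notin L$.}\end{cases}
\]
Equivalently, $y(c,L) = \bigl(5s(c)+s(c+L)\bigr)/2$, so this vector leans from the hole $c$ towards the hole $c+L$. Its squared norm is $16\cdot 9 + 5 \cdot 4 = 164$. We first check that it has not left its hole.

\begin{lemma}\label{lem:base}
Each vector $y(c,L)$ is compatible with every vector in $B$.
\end{lemma}

\begin{proof}
Since $4 \cdot 18^2 = 1296 < 1312 = 8 \cdot 164$, it suffices to show that $\langle y(c,L),v\rangle \le 18$ for $v \in B$. If $v$ is of the first kind, then the inner product is at most $12$. Otherwise, let $O$ be the octad supporting $v$. By \eqref{eq:disagree}, at least one of the eight terms in the inner product is negative. If $O$ is disjoint from $L$, then every term is $\pm 3$, and the sum is at most $24-6=18$. If $O$ meets $L$, then it does so in at least two points, by Lemma~\ref{lem:code}(1). The absolute values of the terms then add up to at most $22$ and each is at least $2$, so the sum is at most $22-4=18$.
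\end{proof}

Two tilted vectors are compatible when their inner product is at most $82$. The next lemma says exactly when that happens. The essential point is that $c+c'$ is now allowed to be a line.

\begin{lemma}\label{lem:pair}
Let $c$ and $c'$ be distinct words of $\cC$, and let $L$ and $L'$ be lines.
\begin{enumerate}
\item If $L = L'$, then $y(c,L)$ and $y(c',L')$ are compatible if and only if $c+c'$ is not a line.
\item If $L \ne L'$, then they are compatible if and only if $c+c' \notin \{L,L'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d = c+c'$. Give each point $i \in \Omega$ the weight $|y(c,L)_i\,y(c',L')_i|$, and write $w(S)$ for the total weight of a set $S$. The two vectors have opposite signs precisely on $d$, and so
\[
\langle y(c,L),y(c',L')\rangle = w(\Omega) - 2w(d).
\]

Suppose first that $L=L'$. Then $w(\Omega)=164$ and $w(d) = 4|d| + 5|d\setminus L|$. If $d$ is not a line, then Lemma~\ref{lem:code} gives $|d| \ge 6$ and $|d \setminus L| \ge 4$. Thus $w(d) \ge 44$, and the inner product is at most $76$. If $d$ is a line, then $w(d)$ is $20$ or $40$ according to whether $d=L$, and the inner product is $124$ or $84$.

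Now suppose that $L \ne L'$. The point where the lines meet has weight $4$, the eight points on exactly one of them have weight $6$, and the other twelve points have weight $9$. Hence $w(\Omega) = 160$. If $d$ is $L$ or $L'$, then $w(d) = 28$ and the inner product is $104$. In all other cases we must show that $w(d) \ge 39$. Let $k$ be the number of points of $d$ that lie on neither line.
\begin{itemize}
\item If $k \ge 5$, then $w(d) \ge 45$.
\item If $k=4$, then $d$ has a fifth point by Lemma~\ref{lem:code}(2), and $w(d) \ge 36+4=40$.
\item If $k \le 3$, then Lemma~\ref{lem:code}(3), applied to $L$ and to $L'$, shows that $d$ has at least $4-k$ points in $L' \setminus L$ and at least $4-k$ points in $L \setminus L'$. Therefore $w(d) \ge 9k + 12(4-k) = 48-3k \ge 39$. \qedhere
\end{itemize}
\end{proof}

\section{From tilted points to a kissing configuration}
\label{sec:record}

It remains to decide which holes to leave empty and which way to tilt in the others. By Lemma~\ref{lem:pair}, each point must lean towards an empty hole, and points in neighboring holes must use different lines. We will meet both requirements by coloring the holes with the sixteen elements of $\F_4^2$, in such a way that each hole has neighbors of every color except its own. The holes of color $0$ will be the empty ones.

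\begin{lemma}\label{lem:color}
There is an additive map $\varphi \colon \cC \to \F_4^2$ whose values on the $21$ lines are precisely the $15$ nonzero elements of $\F_4^2$.
\end{lemma}

\begin{proof}
Write $\F_4 = \{0,1,\omega,\omega^2\}$ and $\bar z = z^2$, so that $z \bar z = 1$ for every $z \ne 0$. Identify $\Omega$ with the projective plane over $\F_4$, and let $[a_1:a_2:a_3]$ denote the line consisting of the points $(p_1,p_2,p_3)$ with $a_1p_1+a_2p_2+a_3p_3=0$.

For a point $p$ and a word $c \in \cC$, let $\nu_p(c) \in \F_2$ be the parity of $|c \setminus \{p\}|$. This is an additive function of $c$. We define $\varphi = (\alpha,\beta)$ by
\begin{align*}
\alpha &= \nu_{(1,0,0)} + \omega\, \nu_{(0,1,0)} + \omega^2 \nu_{(0,0,1)} \quad\text{and}\\
\beta &= \sum_{\lambda \in \F_4^\times} \lambda \bigl(\omega\, \nu_{(1,\lambda,0)} + \nu_{(0,1,\lambda)} + \nu_{(\lambda,0,1)}\bigr).
\end{align*}
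To evaluate $\varphi$ on $L = [a_1:a_2:a_3]$, note that $L$ has five points, so that $\nu_p(L)$ is $0$ if $p \in L$ and $1$ otherwise. In other words, $\nu_p(L) = z \bar z$ with $z = a_1p_1+a_2p_2+a_3p_3$. The sums of $\lambda$ and of $\lambda^2$ over $\F_4^\times$ vanish, and therefore
\[
\sum_{\lambda \in \F_4^\times} \lambda\, (a+\lambda b)\overline{(a+\lambda b)}
= \sum_{\lambda \in \F_4^\times} \bigl(\lambda (a \bar a + b \bar b) + \lambda^2 \bar a b + a \bar b\bigr) = a \bar b
\]
for all $a,b \in \F_4$. It follows that
\begin{align*}
\alpha(L) &= a_1 \bar a_1 + \omega\, a_2 \bar a_2 + \omega^2 a_3 \bar a_3 \quad\text{and}\\
\beta(L) &= \omega\, a_1 \bar a_2 + a_2 \bar a_3 + a_3 \bar a_1.
\end{align*}
Table~\ref{tab:colors} lists these values. The twelve lines with a zero coordinate take the twelve values with $\alpha \ne 0$. The remaining nine lines have $\alpha = 0$, and $\beta$ takes each nonzero value on three of them.
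\end{proof}

\begin{table}
\caption{The colors of the $21$ lines. Here $z$ ranges over $\F_4^\times$.}
\label{tab:colors}
\centering
\begin{tabular}{lc}
\toprule
Lines $L$ & $\varphi(L)$\\
\midrule
{}$[1:0:0]$ & $(1,0)$\\
{}$[0:1:z]$ & $(1,\bar z)$\\
{}$[0:1:0]$ & $(\omega,0)$\\
{}$[1:0:z]$ & $(\omega,z)$\\
{}$[0:0:1]$ & $(\omega^2,0)$\\
{}$[1:z:0]$ & $(\omega^2,\omega \bar z)$\\
\midrule
{}$[1:\omega:\omega^2]$, \ $[1:\omega^2:1]$, \ $[1:\omega^2:\omega^2]$ & $(0,1)$\\
{}$[1:1:1]$, \ $[1:\omega:1]$, \ $[1:\omega:\omega]$ & $(0,\omega)$\\
{}$[1:1:\omega]$, \ $[1:1:\omega^2]$, \ $[1:\omega^2:\omega]$ & $(0,\omega^2)$\\
\bottomrule
\end{tabular}
\end{table}

For each word $c \in \cC$ with $\varphi(c) \ne 0$, choose a line $L_c$ with $\varphi(L_c) = \varphi(c)$, for example the first one in Table~\ref{tab:colors}. Let
\[
Y = \{ y(c,L_c) : c \in \cC,\ \varphi(c) \ne 0\}.
\]
Our configuration is $B \cup Y$, and it is summarized in Table~\ref{tab:config}.

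\begin{theorem}\label{thm:main}
The set $B \cup Y$ is a kissing configuration of $31560$ points. In particular, the kissing number in twenty-one dimensions is at least $31560$.
\end{theorem}

\begin{proof}
The map $\varphi$ is surjective, so its kernel has $4096/16 = 256$ elements. The signs of $y(c,L_c)$ determine $c$, and thus $|Y| = 3840$ and $|B \cup Y| = 27720+3840=31560$.

We saw in Section~\ref{sec:holes} that the vectors in $B$ are compatible with each other, and Lemma~\ref{lem:base} shows that they are compatible with those in $Y$. Finally, let $c$ and $c'$ be distinct words with nonzero colors. If $L_c = L_{c'}$, then $\varphi(c+c') = 0$. No line has color $0$, so $c+c'$ is not a line, and Lemma~\ref{lem:pair}(1) applies. If $L_c \ne L_{c'}$, then $c+c' = L_c$ would imply that $\varphi(c') = \varphi(c) + \varphi(L_c) = 0$, which is false. For the same reason $c+c' \ne L_{c'}$, and Lemma~\ref{lem:pair}(2) applies. In both cases $y(c,L_c)$ and $y(c',L_{c'})$ are compatible.
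\end{proof}

\begin{table}
\caption{The $31560$ vectors in the new kissing configuration.}
\label{tab:config}
\centering
\begin{tabular}{llcr}
\toprule
Nonzero entries & Minus signs & Squared norm & Count\\
\midrule
$\pm 2$ on two points & arbitrary & $8$ & $840$\\
$\pm 1$ on an octad in $\cO$ & odd in number & $8$ & $26880$\\
$\pm 2$ on $L_c$, $\pm 3$ elsewhere & on $c$, where $\varphi(c) \ne 0$ & $164$ & $3840$\\
\bottomrule
\end{tabular}
\end{table}

\section{Room for improvement}
\label{sec:limits}

\subsection{Twenty-one dimensions}

A different choice of empty holes might do slightly better than the kernel of $\varphi$, but it cannot gain more than $69$ points.

\begin{proposition}
A set of pairwise compatible vectors of the form $y(c,L)$ has at most $3909$ elements.
\end{proposition}

\begin{proof}
No word is used twice, because $\langle y(c,L),y(c,L')\rangle = 160$ for $L \ne L'$. If $y(c,L)$ is in the set, then the word $c+L$ is unused, by Lemma~\ref{lem:pair}. Each unused word arises in this way at most once for each line. The size $m$ of the set therefore satisfies $m \le 21(4096-m)$, and so $m \le 3909$.
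\end{proof}

A substantially larger configuration would thus need vectors of other shapes. We have not ruled that out, and indeed the new points have room to move.

\begin{proposition}
There is an arrangement of $31560$ nonoverlapping unit balls touching a central unit ball in $\R^{21}$, in which $3840$ of the balls touch only the central one.
\end{proposition}

\begin{proof}
Replace the magnitudes $2$ and $3$ in the definition of $y(c,L)$ by $t$ and $1$, where $\sqrt{2/5} < t < 2/3$. The squared norm becomes $N = 16+5t^2 > 18$. The proof of Lemma~\ref{lem:base} bounds the inner products with $B$ by $6$, which is less than $\sqrt{8N}/2$.

In the proof of Lemma~\ref{lem:pair}, the weights become $t^2$, $t$, and $1$. For equal lines, we obtain $w(d) \ge 4+2t^2$, so the inner product is at most $8+t^2 < N/2$. For distinct lines, $w(\Omega) = 12+8t+t^2$, and the three cases give the lower bounds $5$, $4+t^2$, and $k+2t(4-k)$ for $w(d)$. Each is at least $3+2t$, since $1/2 < t < 1$ and $k \le 3$ in the last case. The inner product is then at most $6+4t+t^2$, and
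\[
N/2 - (6+4t+t^2) = (2-3t)(2-t)/2 > 0.
\]
Thus every angle involving one of the $3840$ new points exceeds $\pi/3$.
\end{proof}

\subsection{Neighboring dimensions}

The same construction can be attempted after deleting four or two coordinates of the Golay code, but in neither case does it give a record.

In twenty dimensions, the conflicts between holes come from five words of weight $4$, which partition the coordinates. If we multiply the entries of a sign vector on one of these words by $t \in (0,1)$, then compatibility with the octad vectors requires $16+4t^2 \ge 18$, or $t \ge 1/\sqrt{2}$. Two vectors that are tilted along different words and differ in sign on a third have inner product $4+8t$. For them to be compatible we would need $4+8t \le 8+2t^2$, or $t \le 2-\sqrt{2}$. The holes are therefore too small for this tilt.

In twenty-two dimensions, the punctured code has minimal weight $6$, and all $4096$ holes can be filled without tilting. However, the total is only $924+330\cdot 2^7+4096 = 47260$, which is less than the $49896$ points of Leech's configuration \cite{leech}. Twenty-one dimensions is special in that the octad construction matches Leech's count while the conflicts between its holes are slight enough to be resolved.

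\end{document}
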